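# The even area conjecture for leaper tours, with a quadratic threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every free $(p,q)$-leaper with $0<p<q$ has a closed tour on every rectangular board of even area whose sides are at least $Cq^2$, where $C$ is an absolute constant. This settles a conjecture of Erde from 2012, and the exponent $2$ is best possible. We also show that all boards with sides at least a constant times $q^2$ have open tours.

## 1. Introduction

Throughout, $0<p<q$ are coprime integers and $N=p+q$ is odd. Such a leaper is called *free*; both conditions are necessary for tours to exist. The *leaper graph* joins two cells of $\mathbb Z^2$ when they differ by $(\pm p,\pm q)$ or $(\pm q,\pm p)$. A *tour* of a rectangular board is a Hamilton cycle of the leaper graph on it, and an *open tour* is a Hamilton path. Call $(x,y)$ black if $x+y$ is even and white otherwise. Every leap changes colour, so a board with a tour has even area.

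**Previous results.** Erde [5, Conjecture 1] conjectured that every free leaper tours all sufficiently large boards of even area. For the knight this is due to Cull and De Curtins [4], and Schwenk [7] found all boards that the knight tours. Kamčev [6] treated large even square boards for $p=1$ and for the $(2,3)$- and $(2,5)$-leapers. Beluhov [1] showed that every free leaper tours the square of side $2N$.

The strongest general results I know of are in Beluhov's *Leaper Tours* [2]. Every free leaper tours

- all boards with **both sides even** and at least $5q^5$;
- all sufficiently large boards with one side **divisible by $4pq$**. He remarks that $2pq$ is also attainable.

That paper leaves the conjecture open for the remaining boards with an odd side, and suggests that the true threshold may be $O(q^2)$. We prove both statements.

**Theorem 1.** *There is an absolute constant $C$ such that every free $(p,q)$-leaper tours every $m\times n$ board with $mn$ even and $m,n\ge Cq^2$. For $q\ge6$ it suffices that $m,n\ge104N^2$.*

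**Theorem 2.** *There is an absolute constant $C'$ with the following property. Take a board with both sides odd, and delete any cell that has the colour of the corners and is at distance at least $C'q^2$ from every side. Then the leaper graph on the remaining cells is Hamiltonian. Moreover, every board with both sides at least $3C'q^2$ has an open tour.*

For the knight, odd boards with a deleted cell were treated in [3].

**Sharpness.** The exponent in Theorem 1 cannot be lowered, because for $q=p+1$ no board of height $2pq$ has a tour. This is a result of Ong, reported in [2]. Here is a short proof. Exactly half of the rows $y\in[0,2pq)$ satisfy $y\bmod N<p$, and no leap joins two such rows. A tour would therefore alternate between these rows and the others. All cells in these rows would then have the same colour, which is false.

**Method.** We tour a frame around the board, choosing its thickness so that the inner rectangle has width divisible by $4pq$ (Sections 3 and 4). Together with [2], this already proves Erde's conjecture. Section 5 tours the inner rectangle under a quadratic size assumption.

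The proof is self-contained for $q\ge6$. For the six leapers with $q\le5$ we use the following result.

**Theorem B** ([2], Theorem 1 with the two universal-joint lemmas of Section 9). *For each free leaper there is $h_0$ such that every board whose width is a positive multiple of $4pq$ and whose height is at least $h_0$ has a tour.*

Switches, the projection graph, looms, their lifts and brackets are taken from [1, 2]. The particles and holes of Section 3 are the standard encoding of adding dominoes to a Young diagram.

All intervals below are intervals of integers.

## 2. Switches

The *projection graph* $\Pi$ has vertex set $\mathbb Z$. It has *short* edges joining integers that differ by $p$, and *long* edges joining integers that differ by $q$.

Let $F$ be a 2-factor of a finite graph $G$. A *switch* is a pair of edges of $F$ that are opposite sides of a 4-cycle of $G$. It *links* the cycles of $F$ containing those edges. To *flip* it is to replace the two edges by the other two sides.

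**Lemma 3** ([1, 2]). *If pairwise edge-disjoint switches link all cycles of $F$ into one connected system, then $G$ has a Hamilton cycle containing every edge of $F$ outside the switches.*

*Proof.* While there are at least two cycles, some unflipped switch has its edges on different cycles. Flipping it merges these cycles and leaves the other switches intact. ∎

## 3. Peeling staircases

### 3.1. Layers

Consider a square grid with basis $a,b$, and put $e=a+b$. *Diagonal $t$* consists of the points $ia+jb$ with $i-j=t$.

A *staircase* is a path $z=(z_t)_{t\in\mathbb Z}$ with $z_t$ on diagonal $t$. Its *step $t$* is $z_{t+1}-z_t$. This step is either $-b$, called a *particle*, or $a$, called a *hole*. Put
$$U(z)=\{z_t+se: t\in\mathbb Z,\ s\ge0\}.$$
A *run* is a maximal sequence of equal steps. We number its edges from its lower end, meaning the end from which it extends in direction $+a$ or $+b$.

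If step $t$ is a particle and step $t+2$ is a hole, the *jump at $t$* exchanges them. It adds $e$ to $z_{t+1}$ and $z_{t+2}$ and fixes the other vertices.

Let $T$ be a set of possible jumps, no two at consecutive positions. The triples of steps $t,t+1,t+2$, for $t\in T$, are then disjoint. Let $z'$ be obtained by performing these jumps and then translating by $e$. Then
$$U(z)\setminus U(z')=\{z_t:t\in\mathbb Z\}\cup\{z_{t+1}+e,\ z_{t+2}+e:t\in T\}.$$

This set is covered by one two-way infinite directed path, which we call a *layer*. It is obtained from $z$ by inserting one detour for each $t\in T$:

- If steps $t,t+1,t+2$ are $-b,a,a$, replace step $t+2$ by the three steps $b,a,-b$.
- If they are $-b,-b,a$, replace step $t$ by the three steps $a,-b,-a$.

In both cases the detour passes through $z_{t+1}+e$ and $z_{t+2}+e$, and the replaced edge is the second edge of a run. The layer is *plain* if $T=\varnothing$.

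### 3.2. Scheduling the jumps

The even positions form one *track* and the odd positions another. Jumps preserve the order of the particles on a track, and also the order of the holes.

Give the particle initially at $t$ a *quota* $r_t\ge0$. A possible jump is *enabled* if its particle has made fewer jumps than its quota. In one *round* we perform all enabled jumps, except that we postpone the jump at $t$ if the jump at $t+1$ is also enabled.

No two performed jumps are consecutive. If the jump at $t$ is postponed, the jump at $t+1$ is performed, because step $t+2$ is a hole. This leaves a hole at $t+1$, so the jump at $t$ is performed in the next round. Thus every enabled jump is performed within two rounds.

**Lemma 4.** *Suppose that*

1. *$t\mapsto t+2r_t$ is strictly increasing on the particles of each track;*
2. *for each particle $t$, at least $r_t$ of the steps $t+2,t+4,\dots,t+2D$ are holes.*

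*Then after $2D$ rounds every particle has used its whole quota.*

*Proof.* Call a pair $(P,H)$ *due* if $P$ is a particle with quota $r$ and $H$ is one of the first $r$ holes after $P$ on its track. We show by induction on $d$ that a due pair at initial distance $2d$ is exchanged within $2d$ rounds.

Consider the track between $P$ and $H$. Each hole there is due with $P$. Each particle $P'$ there is due with $H$: if $g$ holes lie between $P$ and $P'$, condition 1 says that the quota of $P'$ is at least $r-g$.

By induction, all these exchanges occur within $2d-2$ rounds. At that time either $P$ has passed $H$, or their exchange is enabled and takes at most two more rounds. Condition 2 gives $d\le D$ for all due pairs. ∎

Under these hypotheses, let $z^*$ be the staircase after all the jumps. For $k\ge4D+2$, peel successive layers $L_1,\dots,L_k$ from $U(z)$. Layer $L_{2\rho+1}$ uses the jumps of round $\rho$, for $1\le\rho\le2D$, and all other layers are plain. These layers have three properties.

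- They partition $U(z)\setminus U(z^*+ke)$.
- The layers $L_1,L_2,L_k$ are plain, and so is at least one of any two consecutive layers.
- **Locality.** Their vertices on diagonal $t$, and the edges at those vertices, depend only on $z_t$ and on the initial steps and quotas within distance $6D+3$ of $t$. Indeed, a round propagates information by at most three positions, and a detour involves three consecutive steps.

### 3.3. Periodic staircases

An *ideal* is a nonempty set $V\subset\mathbb Z$ that is bounded below and closed under adding $p$ and $q$. Let $\pi$ be a linear map from the grid to $\mathbb Z$ with $\{\pi(a),\pi(b)\}=\{p,q\}$. It maps each diagonal bijectively onto a residue class modulo $N$.

Let $z_t$ be the lowest point of $\pi^{-1}(V)$ on diagonal $t$. Since $z_t+a$ and $z_{t+1}+b$ lie in $\pi^{-1}(V)$, these points form a staircase, the *staircase of $V$*. Its steps have period $N$, with $\pi(b)$ holes and $\pi(a)$ particles per period. The translation by one period generates $\ker\pi$.

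**Lemma 5.** *Give the staircase of an ideal $N$-periodic quotas satisfying the hypotheses of Lemma 4. Then $L_1,\dots,L_k$ project to disjoint directed cycles $Z_1,\dots,Z_k$ of $\Pi$, each of odd length at most $2N$. There are pairwise edge-disjoint switches $\{f_s,f'_s\}$, for $1\le s<k$, such that $f_s\in Z_s$ and the directed edge $f'_s\in Z_{s+1}$ is the translate of $f_s$ by $p$ or $q$.*

*Proof.* The whole construction is periodic. One period of a layer consists of $N$ vertices together with two more for each of at most $N/3$ detours. This proves the first assertion.

We choose the switches in the grid, modulo the period.

Suppose $L_s$ is plain. A period has odd length and an even number of runs, so some run has even length. Let $f_s$ be its second edge. Let $f'_s$ be the first edge of the same run translated by $e$. This edge belongs to $L_{s+1}$, since detours never replace first edges. It is the translate of $f_s$ by $a$ or $b$.

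Suppose instead that $L_s$ has a detour for a jump at $t$. Let $f_s$ be the middle edge of that detour. The layer $L_{s+1}$ is plain, and its steps $t,t+1,t+2$ are $a,a,-b$ or $a,-b,-b$. Let $f'_s$ be its edge $t$ in the first case and its edge $t+2$ in the second. Then $f'_s$ equals $f_s+b$ or $f_s+a$, respectively, and it is the penultimate edge of a run.

It remains to check that $f'_{s-1}\ne f_s$. If $L_s$ is not plain, only $f_s$ is a detour edge. If $L_s$ is plain, $f_s$ is the second edge of a run of even length, so it is neither first nor penultimate. ∎

The next lemma extends the Hamiltonicity of long intervals of $\Pi$, proved in [2, Theorem 4].

**Lemma 6.** *Let $V$ be an ideal with $\min V\ge25N^2$. The subgraph of $\Pi$ on $[0,\infty)\setminus V$ has a 2-factor whose cycles are all odd. It also has a Hamilton cycle containing all but at most one edge of the $N$-cycle on $(V-N)\setminus V$.*

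*Proof.* Take $\pi(a)=p$, and let $z$ be the staircase of $[0,\infty)$. List its particles on the even track in increasing order as $2s_i$, and those of the staircase of $V$ as $2s'_i$. Then $s_{i+p}=s_i+N$ and $s'_{i+p}=s'_i+N$. Choose the indexing so that $s_1,\dots,s_p\in[0,N)$ and $s'_1,\dots,s'_p\in[N,2N)$.

Give the particle $2s_i$ the quota $s'_i-s_i\in(0,2N)$, and extend the quotas $N$-periodically to the odd track. Any $N$ consecutive positions of a track contain $q>N/2$ holes, so Lemma 4 applies with $D=4N$.

The staircase $z^*$ has the same steps as the staircase of $V$. The latter is therefore $z^*+ke$ for some integer $k$. Each round raises a vertex by at most $e$, so $\pi(z^*_0)\le8N^2$. Hence $k\ge17N\ge4D+2$.

Lemma 5 now gives the 2-factor. Its last cycle is the one on $(V-N)\setminus V$, and only one edge of that cycle lies in a switch. Apply Lemma 3. ∎

## 4. Frames

**Proposition 7.** *Let $m,n\ge90N^2$, $\ 8N+2\le k\le11N$ and $0\le r<p$. Put*
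$$u=kN+2rq,\qquad v=kN+2rp,\qquad R=[u,n-u)\times[v,m-v).$$
*Suppose $R$ is partitioned into rectangles, each of which has a tour and contains a corner of $R$. Then the board $[0,n)\times[0,m)$ has a tour.*

Note that $u,v<12N^2$. The *frame* is the board minus $R$. We first cover its corners and then join them along its four arms.

### 4.1. A corner

Take $a=(q,p)$ and $b=(p,q)$, so that $e=(N,N)$. Each coset of $\mathbb Za+\mathbb Zb$ in $\mathbb Z^2$ is a square grid whose edges are leaps.

The quadrant $Q=[0,\infty)^2$ meets each coset in a set $U(z)$, where $z$ consists of the cells of the coset with $0\le\min(x,y)<N$. The step from $(x,y)$ is $-b$ if $x\ge p$ and $y\ge q$, and is $a$ otherwise. Every step decreases $y-x$ by $q-p$. With at most one exception, each vertex of $z$ is in one of two ranges.

- If $y-x\ge q-p$, then $x\in[0,N)$, and the step is a hole exactly when $x<p$.
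- If $y-x\le0$, then $y\in[0,N)$, and the step is a hole exactly when $y<q$.

Each step adds $(q,p)$ modulo $N$. So in each range the steps are $N$-periodic, with at least $p$ holes per period. Among any $2N$ consecutive positions of a track, $N$ consecutive ones lie in a single range. Since $N$ is odd, they include at least $p$ holes.

Give every particle quota $r$. Lemma 4 applies with $D=2N$. Let $\nu$ be the number of particles initially in $[t-2r,t)$. Each of them raises vertex $t$ once, and no other particle does. Hence
$$z^*_t=z_t+\nu e=z_{t-2r}+(2r-\nu)a-\nu b+\nu e=z_{t-2r}+2ra .$$
Since $ke+2ra=(u,v)$, the layers $L_1,\dots,L_k$ of all the cosets partition the L-shaped region $Q\setminus(Q+(u,v))$.

To describe the arms of this region, let $Z=(x_0,\dots,x_{\ell-1})$ be a directed cycle of $\Pi$, with indices modulo $\ell$. Let $\delta=(\delta_i)$ be such that each $(x_{i+1}-x_i,\delta_i)$ is a leap. The *spiral* $S_\delta$ is the 2-factor of $Z\times\mathbb Z$ with edges
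$$(x_i,y)\to(x_{i+1},y+\delta_i)\qquad\text{for all } i,y .$$
The arrows serve only to name the *tail* of each edge; our 2-factors are undirected.

Run the same process, with the same $k$ and $r$, on the half-plane $x\ge0$. In each coset choose the origin on the $y$-axis. We are then in the setting of Lemma 5, with $\pi(x,y)=x$ and the ideal $[0,\infty)$. So the layers of all cosets form spirals over the same odd cycles $Z_1,\dots,Z_k$, which partition $[0,u)$.

By locality, the quadrant and half-plane constructions agree wherever $y-x\ge(12N+4)(q-p)$. This holds if $y-x\ge14N^2$. Thus **for $y\ge26N^2$, the vertical arm is covered by spirals over $Z_1,\dots,Z_k$.**

Comparison with the half-plane $y\ge0$ gives the corresponding statement for the horizontal arm when $x\ge26N^2$, with odd cycles partitioning $[0,v)$.

### 4.2. Reversing a spiral

Reflecting the corner vertically turns $S_\delta$ into $S_{-\delta}$. The next lemma joins these two spirals, and it is where the oddness of the cycles is used.

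Two 2-factors *agree* at a cell if they have the same two edges there. If two 2-factors of a vertical strip agree on $q$ consecutive rows, we can *splice* them, using one below those rows and the other above. Write $|\delta|=(|\delta_i|)$, and call the rows $38N^2\le y\le48N^2$ the *middle band*.

**Lemma 8.** *Let $Z$ have odd length $\ell\le2N$. There is a 2-factor $F$ of the leaper graph on $Z\times\mathbb Z$ with the following properties.*

*(a) It agrees with $S_\delta$ for $y\le28N^2$, with $S_{|\delta|}$ on the middle band, and with $S_{-\delta}$ for $y\ge58N^2$.*

*(b) A vertically monotone path of $F$ leads to the middle band from each of the following cells:*

- *cells with $32N^2\le y\le54N^2$;*
- *lower cells at which $F$ disagrees with $S_\delta$;*
- *higher cells at which $F$ disagrees with $S_{-\delta}$.*

*Proof.* Split $S_\delta$ into two perfect matchings: $B_\delta$, the edges with black tails, and $W_\delta$, the edges with white tails.

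The union $\Sigma=W_\delta\cup W_{-\delta}$ consists of all leaps from a white cell in a column $x_i$ to the column $x_{i+1}$. So $\Sigma$ does not depend on the signs of the $\delta_i$. Its components are vertically monotone zigzags.

Now consider $B_\delta\cup W_{-\delta}$. Starting at a black cell $(x_0,h)$, it goes around $Z$ with vertical steps $\delta_0,-\delta_1,\delta_2,\dots$. As $\ell$ is odd, the first lap ends on a white cell, and the second lap has the opposite signs. The path therefore closes after two laps.

Thus $B_\delta\cup W_{-\delta}$ is a disjoint union of cycles $\Gamma_h$ of length $2\ell$, one for each black cell $(x_0,h)$. We have $\Gamma_{h+2}=\Gamma_h+(0,2)$, and every cell of $\Gamma_h$ satisfies $|y-h|\le\ell q<2N^2$.

For an interval $I$, let $F(\delta,I)$ consist of

- all of $W_\delta$;
- the $B_\delta$-edges of the cycles $\Gamma_h$ with $h\in I$;
- the $W_{-\delta}$-edges of the cycles $\Gamma_h$ with $h\notin I$.

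This is a 2-factor. At the cells of $\Gamma_h$ it agrees with $S_\delta$ if $h\in I$, and with $\Sigma$ otherwise.

Define $F$ by splicing, from bottom to top,
$$F\bigl(\delta,(-\infty,30N^2)\bigr),\qquad F\bigl(|\delta|,[36N^2,50N^2)\bigr),\qquad F\bigl(-\delta,[56N^2,\infty)\bigr).$$
The splices take place on the rows $[32N^2,34N^2]$ and $[52N^2,54N^2]$, where the factors concerned agree with $\Sigma$. This proves (a).

In both $S_{|\delta|}$ and $\Sigma$, every cell has one edge going up and one going down. The same therefore holds in $F$ for $32N^2\le y\le54N^2$, which proves (b) in that range.

A lower cell at which $F$ disagrees with $S_\delta$ lies on a $W_{-\delta}$-edge of some $\Gamma_h$ with $h\ge30N^2$. The higher $W_{-\delta}$-edges of its zigzag are upward translates of this edge, so they lie on cycles with larger $h$. Hence $F$ follows the zigzag upwards into the range just treated. The higher cells are symmetric. ∎

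### 4.3. Proof of Proposition 7

Place the construction of Section 4.1 in the lower left corner of the board, and its mirror images in the other three corners. In the left arm, over each $Z_s$, the lower corner gives a spiral $S_\delta$ for $y\ge26N^2$. The upper corner gives $S_{-\delta}$ for $y\le m-1-26N^2$. Since $m\ge90N^2$, we can splice the factor of Lemma 8 between them. Do the same in the other three arms. The result is a 2-factor $F$ of the frame.

*Every cycle of $F$ meets the middle band of some arm.* This holds for cycles through a cell listed in Lemma 8(b). At any other cell, $F$ agrees with a layer from one of the corners. That layer goes to infinity along the two adjacent arms. Following it, we stay in $F$ until we reach a listed cell.

Applying this argument in both directions from a corner cell of the board shows that its cycle meets the middle bands of both adjacent arms. So, to link all cycles of $F$, it suffices to link all cycles that meet a given middle band. We treat the left arm; the others are identical.

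Over $Z_s$, the middle band is covered by monotone paths of $S_{|\delta|}$, which we call *strands*. Put $\Delta_s=\sum_i|\delta_i|<2N^2$. For an edge $f$ of $Z_s$, let $f[y]$ be the edge of $S_{|\delta|}$ over $f$ whose tail is at height $y$. Within the band, the strand containing $f[y]$ depends only on $y\bmod\Delta_s$, and every strand arises in this way.

Take the switches $\{f_s,f'_s\}$ of Lemma 5. Write $f'_s=f_s+\xi_s$ and $\eta_s=N-\xi_s\in\{p,q\}$. Since $(\xi_s,\pm\eta_s)$ is a leap, $f_s[y]$ forms a switch with each of $f'_s[y\pm\eta_s]$. We use the following switches, which are pairwise edge-disjoint:
$$\{f_s[y],f'_s[y+\eta_s]\}\quad\text{for }1\le s<k,\ \ 39N^2\le y<41N^2;$$
$$\{f_1[y],f'_1[y-\eta_1]\}\quad\text{for }43N^2\le y<45N^2 .$$

The first family links every strand over $Z_{s+1}$ to a strand over $Z_s$.

The first two layers are plain, so $\Delta_1=\Delta_2=p^2+q^2$. The two families together therefore link the strand over $Z_1$ with residue $y$ to the one with residue $y+2\eta_1$, for every $y$. Since $\gcd(2pq,\,p^2+q^2)=1$, all strands over $Z_1$ are linked. Hence all cycles of $F$ are linked.

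Finally, add the given tours of the rectangles. The corner $c=(u,v)$ has only two neighbours in $R$, so the tour through $c$ contains the edge from $c$ to $c+a$.

Relative to the point $c-e$, the cells $c-b$ and $c+a-b$ have coordinates $(q,p)$ and $(2q,2p)$. As $2p<N$, they are consecutive cells of a plain layer $L_k$. The edge between them lies in $F$, outside the middle bands, and forms a switch with the edge from $c$ to $c+a$. The other corners of $R$ are symmetric. Lemma 3 now gives a tour of the board. ∎

## 5. Boards whose width is a multiple of $2pq$

**Proposition 9.** *Let $q\ge6$. If $2pq\mid w$, $\ w\ge25N^2$ and $h\ge80N^2$, then the board $X\times Y=[0,w)\times[0,h)$ has a tour.*

### 5.1. The loom

For $g\in\{p,q\}$ put $\sigma_g(x)=x+(-1)^{\lfloor x/g\rfloor}g$. Both maps are involutions, and both preserve every block $[2pqs,2pq(s+1))$. The edges $x\,\sigma_p(x)$ and $x\,\sigma_q(x)$ form a 2-factor on $X$ whose cycles alternate between short and long edges. This is the *loom* of [2]. We need a quantitative form of the bracket lemmas proved there.

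**Lemma 10.** *When walking around a cycle of the loom, any $2q$ consecutive short steps include steps in both directions. So do any $2p$ consecutive long steps.*

*Proof.* Suppose $x_{t+1}=\sigma_q(x_t+\varepsilon p)$ for $0\le t<2q$, with a fixed sign $\varepsilon$. Then $x_t\equiv x_0+t(\varepsilon p+q)\pmod{2q}$. Since $\varepsilon p+q$ is odd, $x_{t+q}\equiv x_t+q\pmod{2q}$.

Hence the long steps numbered $t$ and $t+q$ have opposite directions, and $x_{2q}=x_0+2\varepsilon pq$. This is impossible, as the walk stays in one block. The second assertion follows by exchanging $p$ and $q$. ∎

The *lift* of a long edge $yy'$ of $\Pi$ on $Y$ is the matching that joins $(x,y)$ to $(\sigma_p(x),y')$ for all $x\in X$. For a short edge use $\sigma_q$ instead. A 2-factor on $Y$ lifts to a 2-factor of the board. A path lifts to disjoint paths, which we call *wires*.

### 5.2. A 2-factor on $Y$

Let $c\in\{25N^2,25N^2+1\}$. Every integer can be written uniquely as $c+ip+jq$ with $0\le i<q$; we denote it by $[i,j]$. Put $J=10(2q+6)$, so that $J\le30q$. Partition $Y$ into three parts:

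- the *lower cap*, where $j<0$;
- the *grid*, where $0\le j<J$;
- the *upper cap*, where $j\ge J$.

Choose $c$ so that the lower cap has odd size. Since $h\ge80N^2$, the whole $q\times J$ grid lies in $Y$, at distance at least $25N^2$ from both ends.

The set $\{[i,j]:j\ge0\}$ is an ideal. By Lemma 6, the lower cap has a Hamilton cycle containing all but at most one of the edges $[i,-1][i+1,-1]$, for $0\le i\le q-2$. By reflection, the same holds for the upper cap and the edges $[i,J][i+1,J]$.

A *comb* is the following cycle on the points $[i,j]$ with $0\le i\le2$ and $0\le j\le2q+5$. Its edges are

- all edges $[2,j][2,j+1]$, forming the *spine*;
- all edges $[0,j][1,j]$;
- the edges $[0,2s][0,2s+1]$ for $0\le s\le q+2$;
- the edges $[1,2s-1][1,2s]$ for $1\le s\le q+2$;
- the edges $[1,j][2,j]$ for $j=0$ and $j=2q+5$.

Its *meander* is the path from $[1,1]$ to $[1,2q+4]$ in columns $0$ and $1$. For $1\le s\le q+2$, its *$s$-th contact square* occupies columns $1,2$ and rows $2s-1,2s$. One side of this square is in the meander and the opposite side is in the spine.

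Cover columns $0,1,2$ of the grid by ten translated combs $H_0,\dots,H_9$, from bottom to top. The remaining columns form a rectangular grid of width $q-3\ge3$ and even height. It has a Hamilton cycle containing its top row, for example a comb with longer teeth.

Now flip three switches:

- join the lower cap to $H_0$ along an edge of the bottom row of $H_0$;
- join the upper cap to $H_9$ along an edge of the top row of $H_9$;
- join the upper cap to the remaining rectangle along an edge of its top row.

Each of these rows has at least two edges, so a suitable cap edge is available each time. We obtain a 2-factor on $Y$. Let $F_0$ be its lift.

### 5.3. Labels, and a modification of $F_0$

Let $\widetilde X$ be the graph on $X\times\mathbb Z_2^2$ with the following edges:

- $(x,i,j)(x',i,j+1)$ when $|x-x'|=p$, called short;
- $(x,i,j)(x',i+1,j)$ when $|x-x'|=q$, called long.

It is bipartite, by the parity of $i+j$. Give the cell $(x,[i,j])$ over the grid the *label* $(x,\,i\bmod2,\,j\bmod2)$. For any unit square $K$ of the grid, labelling is a bijection $X\times K\to\widetilde X$, and the edges of $\widetilde X$ correspond to leaps.

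The edges of $\widetilde X$ over the loom form disjoint cycles, which we call *orbits*. Along an orbit, $(i,j)$ runs cyclically through all four values. Along a wire over the grid, the label stays in one orbit.

Lemma 6, with $V=[w,\infty)$, gives both a Hamilton cycle on $X$ and a 2-factor on $X$ with only odd cycles. The preimage of each in $\widetilde X$ is a bipartite 2-factor, so it splits into two perfect matchings. Call the four matchings $M_1,\dots,M_4$.

Between two consecutive combs lie two unit squares: a *left* one in columns $0,1$ and a *right* one in columns $1,2$. For $g=1,\dots,4$, let $K$ be the left square between $H_{2g-1}$ and $H_{2g}$. The lifts of its two horizontal sides form a perfect matching of $X\times K$ in $F_0$, and its vertical sides are not used. Replace this matching by $M_g$.

The result is a 2-factor $F$ of the board. For each comb, $F$ contains the lift of the path obtained by deleting one edge from the comb's top or bottom row. In particular, $F$ contains all wires over the meanders and spines.

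### 5.4. Proof of Proposition 9

We choose edge-disjoint switches for $F$. Call two cells *equivalent* if their cycles are linked by a chain of these switches.

**Step 1: cells over one comb with labels in one orbit $O$ are equivalent.**

List the short edges of $O$ cyclically as $d_0,\dots,d_{2\ell-1}$. Choose the starting point and direction so that the even-numbered edges have $i=1$ and are traversed from $j=1$ to $j=0$.

There are $\ell$ meander wires with labels in $O$. We can name them $\omega_r$, for $r\in\mathbb Z_\ell$, so that the edge of $\omega_r$ over the $s$-th contact square has label $d_{2(r+s)}$. By contrast, all edges of a spine wire have the same label. There is one spine wire for each odd-numbered $d_t$.

Call $\{d_t,d_{t+1}\}$ a *bracket* if its edges are traversed in opposite $x$-directions. They are then opposite sides of a 4-cycle of $\widetilde X$. So over every contact square they give a switch between a meander wire and a spine wire. Choose a maximal family of pairwise disjoint brackets in $O$, and use the resulting switches over all contact squares.

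By Lemma 10, any $2q$ consecutive terms of the cyclic sequence $(d_t)$ contain a bracket. By maximality, any $2q+2$ consecutive terms contain a chosen bracket. Thus for each $r$ there is $s\in[1,q+1]$ such that $d_{2(r+s)}$ is in a chosen bracket.

This bracket links $\omega_r$ over contact square $s$, and $\omega_{r-1}$ over contact square $s+1$, to the same spine wire. Hence all the $\omega_r$ are equivalent. Every cell over the comb with label in $O$ is joined by a wire in $F$ to one of them.

**Step 2: cells over different combs with labels in the same orbit are equivalent.**

By Lemma 10, each orbit contains two consecutive long edges traversed in opposite directions. They are opposite sides of a 4-cycle, with $j=0$ on one and $j=1$ on the other. They therefore give a switch over the right square between any two consecutive combs. Use one such switch for each orbit and each right square.

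These switches use lifts of horizontal grid edges, whereas Step 1 used lifts of vertical ones. So all our switches are pairwise edge-disjoint.

**Step 3: all labels are equivalent.**

By Steps 1 and 2, the class of a cell over the combs depends only on its label. The two ends of any edge of $M_1,\dots,M_4$ are equivalent, since that edge occurs in $F$. Following the Hamilton cycle on $X$ shows that every label is equivalent to one with $x=0$.

Every cycle of $\Pi$ has an even number of edges of odd length, and exactly one of $p,q$ is odd. So in an odd cycle of $\Pi$,
$$\#\{\text{short edges}\}\equiv q,\qquad \#\{\text{long edges}\}\equiv p\pmod 2. \tag{$*$}$$
Every $x\in X$ lies on a cycle of our 2-factor with only odd cycles. Going around that cycle shows that each label $\lambda$ is equivalent to $\lambda+(0,p,q)$.

Next consider the path through the lower cap, say from $[i,0]$ to $[i+1,0]$. Together with the deleted short edge between its ends, it forms an odd cycle. Take a wire over this path, from $(x,[i,0])$ to $(x',[i+1,0])$.

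Follow the $x$-steps of this wire in $\widetilde X$, starting from $(x,i,0)$. We stay in one orbit $O$, and by $(*)$ we arrive at $(x',\,i+q+1,\,p)$. The actual end of the wire has label $(x',i+1,0)$, which lies in the orbit $O+(0,q,p)$. Every orbit contains a label of the form $(x,i,0)$. Hence each label $\lambda$ is also equivalent to $\lambda+(0,q,p)$.

The vectors $(p,q)$ and $(q,p)$ generate $\mathbb Z_2^2$, so all labels are equivalent.

Finally, every cell not over a comb lies on a wire in $F$ ending over $H_0$ or $H_9$. Thus all cells are equivalent, and Lemma 3 gives a tour. ∎

## 6. Proofs of the theorems

**Proof of Theorem 1.** We may assume that the width $n$ is even. Since $N<2q$, taking $C$ large ensures that $m,n\ge104N^2$.

As $\gcd(N,2q)=1$, there is $k\in[8N+2,\,8N+2+2q)$ with $kN\equiv n/2\pmod{2q}$. In particular $k\le11N$. Write
$$\frac n2-kN=2q(r+pl),\qquad 0\le r<p .$$
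With these $k$ and $r$, the rectangle $R$ of Proposition 7 has width
$$n-2(kN+2rq)=4pql .$$
Both sides of $R$ are at least $\min(m,n)-24N^2\ge80N^2$.

If $q\ge6$, then $R$ has a tour by Proposition 9. For the six leapers with $q\le5$, it has a tour by Theorem B once the absolute constant $C$ is large enough. In either case Proposition 7 gives a tour of the board. ∎

**Proof of Theorem 2.** Apply Proposition 7 with $r=0$ and $k=8N+2$, so that $u=v$. Translate $R$ to $[0,n')\times[0,m')$, where $n'$ and $m'$ are odd. The deleted cell becomes $(x,y)$ with $x\equiv y\pmod2$. The rest of $R$ is partitioned into the four rectangles
$$[0,x)\times[0,y],\qquad [x,n')\times[0,y),\qquad (x,n')\times[y,m'),\qquad [0,x]\times(y,m').$$
Each has even area and contains a corner of $R$. For $C'$ large, each has a tour by Theorem 1.

The proof of Proposition 7 links these four tours to the frame at the corners of $R$, and uses no other cells of $R$. It therefore gives a Hamilton cycle on the board minus the deleted cell.

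To obtain an open tour of the whole board, cut this cycle at a neighbour of the deleted cell and append that cell. If both sides are odd and at least $3C'q^2$, the central cell can serve as the deleted one. Boards of even area have open tours by Theorem 1, provided $C'\ge C$. ∎
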